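\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\title{A two-stage multilevel procedure for estimating a quantile of a regression surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of the distribution function and the quantiles of $f(X)$ from $n$ noisy evaluations of $f$ at sequentially chosen points. In nested simulation these are the loss probability and the value-at-risk. The function $f$ has $d$ arguments, is increasing in one of them and has H\"older smoothness $s>1$. Using a pilot estimate of a level set, followed by local inversion along randomly chosen lines, we attain the rate $n^{-1/2}$, with no logarithmic factor, for every $d$ and every $s>1$. We also find the exact constant. If $\kappa=\log_s\{(2s+d-1)/2\}-1$ is not an integer, the minimax mean squared error for a quantile is asymptotic to $(2\lfloor\kappa\rfloor+1)^2\sigma^2/n$, where $\sigma^2$ is the noise variance. The dimension therefore leaves the rate unchanged and moves the constant through the odd squares $1,9,25,\ldots$.
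\end{abstract}

\section{Introduction}

Estimating the probability that a regression function crosses a threshold is a basic task in financial risk management and in reliability. The problem can be stated as follows. At any chosen point $x\in[0,1]^d$ one may observe
\[
Y=f(x)+\varepsilon,
\]
where $f$ is unknown and $\varepsilon$ is a centered error with variance at most $\sigma^2$. For $X$ uniform on the cube, the quantities of interest are
\[
F(c)=P(f(X)\le c)\qquad\mbox{and}\qquad q=F^{-1}(\theta),
\]
with $c$ and $\theta$ given. The budget is $n$ responses.

Our motivation is nested simulation. There $x$ is a market scenario, $Y$ is one simulated loss, $f(x)$ is the expected loss in that scenario, and $q$ is the value-at-risk. An ordinary Monte Carlo average reaches root mean squared error $\epsilon$ with $O(\epsilon^{-2})$ draws. We ask whether $F(c)$ and $q$ can be estimated at this canonical cost without a parametric model, and without requiring more smoothness as $d$ grows. We show that they can when $f$ is increasing in one coordinate, and we determine the least possible leading constant.

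The starting point is the two-stage design of Tang, Banerjee and Michailidis \cite{TBM} for inverting a monotone function of one variable. They compute a rough root, sample at the ends of a window around it, and invert the fitted line. The rate is $n^{-1/2}$ if the window is wider than the pilot error and yet narrow enough for the linearization error to be $o(n^{-1/2})$. Now $F(c)$ is an average of roots, one on each line parallel to the monotone coordinate, so it is natural to apply their design on random lines. In high dimension the pilot is too coarse for both requirements on the window to hold. We therefore use a chain of windows, in which each inversion corrects the bias of the preceding one on a smaller sample of lines. The chain has bounded length, and each correction adds a fixed amount to the constant. A lower bound shows that no design avoids these additions. The method depends on the experimenter's freedom to choose the scenario, which a simulator usually provides.

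The first group of earlier methods draws scenarios at random and averages responses within each. Gordy and Juneja \cite{GJ} obtained the cost $O(\epsilon^{-3})$, and Broadie, Du and Moallemi \cite{BDM} reduced it to about $\epsilon^{-5/2}$ by allocating responses adaptively. The adaptive multilevel method of Giles and Haji-Ali \cite{GH} costs $O(\epsilon^{-2}|\log\epsilon|^2)$ for a probability. For the value-at-risk, Cr\'epey, Frikha, Louzi and Spence \cite{CFLS} take $\epsilon^{-2}$ as the benchmark and prove $O(\epsilon^{-2}|\log\epsilon|^{5/2})$. These methods need neither smoothness nor monotonicity of $f$. Our gain over them comes from using both.

A second group exploits smoothness. The kernel estimator of Hong, Juneja and Liu \cite{HJL} has a rate that deteriorates with $d$. Wang, Wang and Zhang \cite{WWZ} obtain rates that move from $n^{-1/3}$ toward $n^{-1/2}$ as the smoothness increases. For independent random designs, Chen and Gao \cite{CG} show that integrals over hypersurfaces have the slower minimax rate $n^{-s/(2s+1)}$. Sequential designs based on Gaussian process models are developed by Bect et al.\ \cite{Bect}. Integrating out a monotone coordinate is known as preintegration \cite{GKLS}, and Xu and Wang \cite{XW} combine it with nested multilevel sampling. That device needs a function whose root can be computed, such as an inner average with frozen random inputs. In our model every evaluation carries new noise. To our knowledge, neither the rate $n^{-1/2}$ for all $s>1$ and $d$, nor the minimax constant, was known in this model.

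Several of our tools are borrowed. The pilot is the line search and interpolation scheme of active learning \cite{CN}. Polynomial fits at a second stage appear in Belitser, Ghosal and van Zanten \cite{BGZ}. Telescoping over levels is due to Heinrich \cite{H} and Giles \cite{G}, and estimating Taylor terms from independent samples is a standard method for smooth functionals \cite{N}. The lower bound modifies the van Trees argument \cite{GL}.

Section \ref{sec:proc} presents the procedures and Section \ref{sec:asy} their asymptotic properties, together with the lower bound. Section \ref{sec:perf} evaluates the constants, and Section \ref{sec:con} discusses what remains open. All proofs are in the Appendix.

\section{Two-stage procedures}\label{sec:proc}

We first fix the model and a rough root finder. We then describe the local inversion and the two estimators built from it.

\subsection{Preliminaries: A procedure on a single line}

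Fix $d\ge2$, $s>1$, $\theta\in(0,1)$ and $0<\lambda<L$. Write $x=(u,z)$ with $u\in[0,1]$ and $z\in[0,1]^{d-1}$, and let $\ell=\lceil s\rceil-1$. The norm $\|f\|_s$ is the largest of the suprema of the partial derivatives of order at most $\ell$ and the H\"older constants, of exponent $s-\ell$, of those of order $\ell$. We assume the following.
\begin{enumerate}
\item[(A1)] Each design point may depend on earlier data and on auxiliary randomization. Given the past and the point $x$, the response is drawn from a law that depends only on $x$, with mean $f(x)$ and variance at most $\sigma^2$.
\item[(A2)] The function $f$ belongs to the class $\mathscr F$ defined by $\|f\|_s\le L$, $\partial_uf\ge\lambda$, $f(0,z)\le-2$ and $f(1,z)\ge2$ for all $z$, and $q\in[-1,1]$.
\end{enumerate}
For $c\in[-1,1]$, the equation $f(u,z)=c$ has a unique root $r_c(z)\in[1/L,1-1/L]$. Hence
\begin{equation}\label{eq:F}
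F(c)=\int r_c(z)\,dz,\qquad p(c):=F'(c)=\int\frac{dz}{\partial_uf(r_c(z),z)}\in[1/L,1/\lambda].
\end{equation}
We write $r$ for $r_c$ when $c$ is fixed. Set
\begin{equation}\label{eq:kappa}
\alpha=\frac{s}{2s+d-1},\qquad \kappa=\log_s\frac{2s+d-1}{2}-1>0,\qquad K=\lfloor\kappa\rfloor .
\end{equation}
Then $\alpha s^k=s^{k-\kappa}/2$, so that $\alpha s^K\le1/2<\alpha s^{K+1}$.

Below, $C$ denotes constants that do not depend on $n$, $f$, $c$ or the error laws, and all bounds are meant for large $n$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-D})$ for every $D$, with the same uniformity.

Let $n^{-1/2}\le\delta\le1$. A \emph{reading of precision $\delta$} at $x$ is the median of $\lceil\log^2n\rceil$ averages, each of $\lceil\delta^{-2}\log n\rceil$ new responses at $x$. A \emph{search of precision $\delta$} on the line $z$ performs $\lceil\log_2n\rceil$ bisection steps for $f(\cdot,z)=c$, with one such reading at each step. It uses $O(\delta^{-2}\log^4n)$ responses. By Lemma \ref{lem:aux}, its output is within $\delta$ of $r(z)$ w.o.p.

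\subsection{Local inversion}\label{sec:inv}

Suppose we are given a line $z$, a center $u$, a spacing $h$ and a slope $a\in[\lambda,L]$. Put
\[
y_i=\frac{f(u+ih,z)-c}{ah}-i,\qquad i=0,\ldots,\ell,
\]
and let $P_y$ be the polynomial of degree at most $\ell$ with $P_y(i)=y_i$. Then $ah\{v+P_y(v)\}$ interpolates $v\mapsto f(u+vh,z)-c$ at $0,\ldots,\ell$.

By the implicit function theorem, for $y$ near $0$ the equation $v+P_y(v)=0$ has an analytic solution $v=\Psi(y)=-y_0+O(|y|^2)$. For $s\le2$ it is the secant root $-y_0/(1+y_1-y_0)$, the noiseless form of the inversion in \cite{TBM}. Write the Taylor polynomial of $\Psi$ of degree $J$ at $0$ as $-y_0+\Pi(y)$, so that all monomials of $\Pi$ have degree at least two. Define
\begin{equation}\label{eq:R}
R=u-hy_0+h\Pi(y).
\end{equation}
With a sample size $m$, we estimate $R$ as follows.
\begin{enumerate}
\item Average $m$ responses at $(u,z)$ to obtain $\bar Y$.
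\item Form $J$ independent unbiased estimates $\hat y^{(1)},\ldots,\hat y^{(J)}$ of $y$, each from $\lceil m/\log n\rceil$ new responses at every node.
\item In each monomial of $\Pi$, take the first factor from $\hat y^{(1)}$, the second from $\hat y^{(2)}$, and so on. Call the result $\hat\Pi$, and set $\hat R=u-(\bar Y-c)/a+h\hat\Pi$.
\end{enumerate}
Note that $R$ does not depend on $m$. Design points outside the cube, which arise only after a failed reading, are moved to its boundary.

\subsection{A two-stage procedure for the distribution function}\label{sec:F}

For a small $\iota\in(0,\alpha/4]$ define
\[
e_0=n^{-\alpha+\iota},\qquad h_k=e_kn^{2\iota},\qquad m_k=\lceil e_k^{-2}n^{-\iota}\rceil,\qquad e_{k+1}=h_k^s .
\]
Then $e_k=n^{-\alpha s^k+O(\iota)}$ and $e_k\ge n^{-\alpha s^k}$. We fix $\iota$ so small that
\begin{equation}\label{eq:scales}
e_0>\cdots>e_K\ge n^{-1/2},\qquad e_{K+1}=o(n^{-1/2}).
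\end{equation}
Steps 1 and 2 form the first stage, and steps 3 to 5 the second.
\begin{enumerate}
\item Divide $[0,1]^{d-1}$ into cubes of side $H=1/\lceil n^{\alpha/s}\rceil$, each with a regular grid of $(\ell+1)^{d-1}$ points. Run a search of precision $\delta=n^{-\alpha+\iota/2}$ on every grid line. In each cube, interpolate the outputs by a polynomial of degree at most $\ell$ in each variable. Call the resulting function $\hat r$.
\item On one grid line $z'$ of each cube, take readings of precision $\delta$ at $\hat r(z')$ and $\hat r(z')+\sqrt\delta$. On that cube, let $a(z)$ be their difference quotient, projected onto $[\lambda,L]$. Put $A=\int dz/a(z)$.
\item An \emph{inversion of level $k$} on the line $z$ is the local inversion with spacing $h_k$ and slope $a(z)$. Its center is $\hat r(z)$ if $k=0$, and the output of a new search of precision $h_kn^{-\iota}$ if $k\ge1$. Denote the quantity (\ref{eq:R}) by $R_k(z)$ and its estimate by $\hat R_k(z)$. Put $R_{-1}=\hat R_{-1}=\hat r$.
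\item For $k=0,\ldots,K$, generate $N_k=\lfloor n'/\{(2K+1)m_k\}\rfloor$ independent copies of
\[
\Delta_k=A\,a(z)\{\hat R_k(z)-\hat R_{k-1}(z)\}.
\]
Here $z$ is drawn from the density $1/\{Aa(z)\}$, and the two inversions are run independently, \emph{both} with sample size $m_k$. The number $n'$ is the largest integer for which the whole procedure uses at most $n$ responses.
\item With $\bar\Delta_k$ the average of these copies, let $\hat F_n(c)$ be the projection onto $[0,1]$ of
\[
\int\hat r(z)\,dz+\sum_{k=0}^K\bar\Delta_k .
\]
\end{enumerate}

\subsection{Estimating the quantile}\label{sec:q}

The quantile is obtained by applying a pilot and a linear correction once more, now to $F$.
\begin{enumerate}
\item Perform $\lceil\log_2n\rceil$ bisection steps for $F(c)=\theta$ on $[-1,1]$. At each step use the median of $\lceil\log^2n\rceil$ independent runs of the procedure above, each with budget $\lfloor n/\log^4n\rfloor$. Call the output $\tilde c$.
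\item Spend the remaining responses on one run at $c=\tilde c$, which returns $\hat F$ and $A$. Let $\hat q_n$ be the projection of $\tilde c+(\theta-\hat F)/A$ onto $[-1,1]$.
\end{enumerate}

\section{Asymptotic properties}\label{sec:asy}

We treat the two estimators first and arbitrary sequential procedures afterwards.

\subsection{Two-stage estimators}\label{sec:up}

Assumptions (A1) and (A2) are in force throughout this subsection. We begin with the accuracy of the first stage and of a single inversion.

\begin{lem}\label{lem:pilot}
The first stage uses $o(n)$ responses. There is $\omega=\omega(s,d)>0$ such that w.o.p.
\[
\sup_z|\hat r(z)-r(z)|\le e_0,\qquad \sup_z|a(z)-\partial_uf(r(z),z)|\le n^{-\omega}.
\]
In that case $|A-p(c)|\le Cn^{-\omega}$.
\end{lem}

\begin{lem}\label{lem:inv}
Suppose that $n^{-1/2}\le h\le n^{-\iota}$, $mh^2\ge n^{\iota}$, $|u-r(z)|\le hn^{-\iota}$ and $|a-\partial_uf(r(z),z)|\le n^{-\omega}$. If $J$ is a sufficiently large integer, depending only on $s$, $\iota$ and $\omega$, then the local inversion uses $(1+o(1))m$ responses and
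\[
|R-r(z)|\le Ch^s,\qquad \E\hat R=R,\qquad \Var\hat R\le(1+o(1))\frac{\sigma^2}{a^2m}.
\]
\end{lem}

We fix such a $J$. The two lemmas lead to the following result.

\begin{theorem}\label{thm:up}
Both estimators use at most $n$ responses. Uniformly over $f\in\mathscr F$, $c\in[-1,1]$ and the error laws in \textup{(A1)},
\begin{align*}
n\,\E\{\hat F_n(c)-F(c)\}^2&\le(2K+1)^2\sigma^2p(c)^2+o(1),\\
n\,\E(\hat q_n-q)^2&\le(2K+1)^2\sigma^2+o(1).
\end{align*}
\end{theorem}

\begin{rem}
The estimator is a signed sum of $2K+1$ averages, one at level $0$ and two at each later level. Each receives the same share of the budget, which produces the factor $(2K+1)^2$. A single inversion suffices when $2s^2>2s+d-1$.
\end{rem}

\subsection{A lower bound for sequential designs}\label{sec:low}

To exclude degenerate classes, we require a linear function in the interior of $\mathscr F$, and we specialize to normal errors.
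\begin{enumerate}
\item[(A3)] For some $b>\lambda$ with $b\min(\theta,1-\theta)>2$, the function $f_0(u,z)=b(u-\theta)$ satisfies $\|f_0\|_s<L$. The errors are independent $N(0,\sigma^2)$ variables, with $\sigma>0$.
\end{enumerate}
The infima below are over all sequential, possibly randomized, designs with at most $n$ responses, and over all estimators.

\begin{theorem}\label{thm:low}
Under \textup{(A3)}, for every integer $k$ with $0\le k<\kappa$,
\[
\liminf_{n\to\infty}\ n\inf_{\hat q}\sup_{f\in\mathscr F}\E(\hat q-q)^2\ge(2k+1)^2\sigma^2 .
\]
The same bound holds for the loss $\{\hat F-F(0)\}^2/p(0)^2$.
\end{theorem}

Theorems \ref{thm:up} and \ref{thm:low} together give the minimax risk.

\begin{cor}\label{cor}
Under \textup{(A3)}, if $\kappa$ is not an integer, then
\[
\lim_{n\to\infty}\ n\inf_{\hat q}\sup_{f\in\mathscr F}\E(\hat q-q)^2=(2\lfloor\kappa\rfloor+1)^2\sigma^2 .
\]
If $\kappa$ is an integer, all limit points lie between $(2\kappa-1)^2\sigma^2$ and $(2\kappa+1)^2\sigma^2$. The same holds for the normalized loss of $F(0)$.
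\end{cor}

\begin{rem}
Adding a constant $t$ to $f$ moves $q$ by $t$, and this gives only the bound $\sigma^2/n$. The proof of Theorem \ref{thm:low} instead subtracts $t$ and then adds $2t$ on each of $k+1$ nested sets around the level set, which moves $q$ by about $(2k+1)t$. Random local shifts hide each set inside the preceding one. To find the next set, an experimenter must sample so heavily in one place that the local shift there masks the preceding increment $2t$. Almost every response therefore carries a signal of size at most $|t|$.
\end{rem}

\section{Performance evaluation}\label{sec:perf}

Our evaluation is analytic, and no simulations are reported. The constant changes at the dimensions $d=2s^{k+1}-2s+1$, $k\ge1$. Table \ref{tab} lists its first four values.

\begin{table}[h]
\centering
\caption{Dimensions $d$ for which $n$ times the minimax risk for $q$ has the given limit}\label{tab}
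\begin{tabular}{lcccc}
\hline
 & $\sigma^2$ & $9\sigma^2$ & $25\sigma^2$ & $49\sigma^2$\\
\hline
$s=3/2$ & 2 & 3--4 & 5--8 & 9--13\\
$s=2$ & 2--4 & 6--12 & 14--28 & 30--60\\
$s=3$ & 2--12 & 14--48 & 50--156 & 158--480\\
\hline
\end{tabular}
\end{table}

In the first column, the quantile is estimated as precisely as $f(x)$ would be if all $n$ responses were taken at a single point $x$. In general, root mean squared error $\epsilon$ costs at most $(1+o(1))(2K+1)^2\sigma^2\epsilon^{-2}$ responses. On the class $\mathscr F$ this removes the factors $|\log\epsilon|^2$ and $|\log\epsilon|^{5/2}$ in the bounds of \cite{GH} and \cite{CFLS}, and it requires only a finite error variance. For fixed $s$, the constant grows like $(2\log_sd)^2$.

These statements are limits in $n$ with $d$ fixed. The schedule of Section \ref{sec:F} was chosen to keep the proof short, and its lower-order terms may vanish very slowly.

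\section{Conclusions}\label{sec:con}

For a smooth surface that is monotone in one coordinate, the loss probability and the value-at-risk can be estimated at the parametric rate in every dimension. The two-stage inversion of \cite{TBM} extends to this problem once it is repeated on $K+1$ scales. When $\kappa$ is not an integer, the resulting constant cannot be improved by any sequential design.

We have not determined the constant when $\kappa$ is an integer. Our procedure also uses the smoothness $s$ and the monotone direction, and (A2) requires the level set to cross every line. Removing these requirements, and obtaining bounds when $d$ grows with $n$, are open questions.

\appendix
\section{Appendix}

Throughout, $\bar s=\min(s,2)$. By (A2), $\partial_uf$ is H\"older continuous with exponent $\bar s-1$.

\subsection{Proofs for results in Section \ref{sec:up}}

\begin{proof}[Proof of Lemma \ref{lem:pilot}]
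Since $\alpha(d-1)/s+2\alpha=1$, the cost is
\[
O(H^{-(d-1)}\delta^{-2}\log^4n)=O(n^{1-\iota}\log^4n).
\]
By Lemma \ref{lem:aux} and a union bound, w.o.p.\ all searches and readings have error at most $\delta$.

Differentiating $f(r(z),z)=c$ expresses the derivatives of $r$ up to order $\ell$ as polynomials in $1/\partial_uf$ and the derivatives of $f$ up to order $\ell$. Thus $\|r\|_s\le C$. Interpolation on the grid reproduces polynomials of total degree $\ell$ and has bounded norm. Hence $|\hat r-r|\le C(H^s+\delta)\le e_0$.

The noise in a difference quotient is at most $2\sqrt\delta$. For any $z$ in the cube, the noiseless quotient equals $\partial_uf$ at a point within $C(\sqrt\delta+H)$ of $(r(z),z)$. The slope error is therefore at most $C(\sqrt\delta+H)^{\bar s-1}$. As $\delta\le n^{-\alpha/2}$, this is at most $n^{-\omega}$ for a suitable $\omega$. The bound on $A$ follows from (\ref{eq:F}).
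\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:inv}]
Let $a_0=\partial_uf(r(z),z)$. Expanding $f$ at the root gives
\[
y_i=\frac{a_0\{u-r(z)\}}{ah}+i\Bigl(\frac{a_0}{a}-1\Bigr)+O(h^{\bar s-1}).
\]
So $|y|\le n^{-\omega'}$ for some $\omega'>0$ that depends only on $s$, $\iota$ and $\omega$.

On $|v|\le\ell$, the interpolant $ah\{v+P_y(v)\}$ differs from $f(u+vh,z)-c$ by at most $Ch^s$. It vanishes at $\Psi(y)$, so $|u+h\Psi(y)-r(z)|\le Ch^s/\lambda$. Replacing $\Psi$ by its Taylor polynomial adds at most $Chn^{-\omega'J}$, which is at most $Ch^s$ when $J\ge s/\omega'$. This proves the first claim.

The factors in each monomial of $\hat\Pi$ are independent and unbiased, so $\E\hat R=R$. Each factor has squared mean at most $n^{-2\omega'}$ and variance at most
\[
\nu=\frac{\sigma^2\log n}{a^2h^2m}\le Cn^{-\iota}\log n .
\]
A product of $j\ge2$ such factors has variance at most $j\nu(n^{-2\omega'}+\nu)^{j-1}$. Consequently,
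\[
\Var(h\hat\Pi)\le C\,\frac{\log n}{m}\,(n^{-2\omega'}+\nu)=o(1/m).
\]
The term $\bar Y/a$ is independent of $\hat\Pi$ and has variance at most $\sigma^2/(a^2m)$. Finally, the number of responses is $m+J(\ell+1)\lceil m/\log n\rceil=(1+o(1))m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:up}]
We first count responses. A search at level $k\ge1$ costs $O(e_k^{-2}n^{-2\iota}\log^4n)=o(m_k)$, and one at level $k-1$ costs no more. A copy of $\Delta_0$ thus costs $(1+o(1))m_0$, and a copy of $\Delta_k$, $k\ge1$, costs $(2+o(1))m_k$. All these costs are nonrandom. By (\ref{eq:scales}), $m_k\le2n^{1-\iota}$. It follows that $n'/n\to1$ and $N_km_k=(1+o(1))n/(2K+1)$.

Condition on a first stage for which the bounds of Lemma \ref{lem:pilot} hold. For the analysis only, whenever a second-stage search misses $r(z)$ by more than its precision, replace its output by $r(z)$. There are at most $n$ searches, so w.o.p.\ nothing is replaced. Since $\hat F_n(c)\in[0,1]$, the conditioning and the replacement change the risk by $o(1/n)$.

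Lemma \ref{lem:inv} now applies to every inversion, conditionally on its line and center, because $m_kh_{k-1}^2\ge m_kh_k^2\ge n^{3\iota}$. In particular,
\begin{equation}\label{eq:Rk}
|R_k(z)-r(z)|\le Ce_{k+1},\qquad k=-1,0,\ldots,K.
\end{equation}

Given $z$, the law of $R_k(z)$ is the same in $\Delta_k$ and in $\Delta_{k+1}$, since it does not involve the sample size. Let $\mu_k(z)$ be its mean. Then $\E\Delta_k=\int(\mu_k-\mu_{k-1})\,dz$. The sum telescopes, and before projection the estimator has mean $\int\mu_K\,dz$. By (\ref{eq:F}), (\ref{eq:Rk}) and (\ref{eq:scales}), its bias is $o(n^{-1/2})$.

For the variance, condition on $z$ and the centers. Put $j_0=1$ and $j_k=2$ for $k\ge1$. Lemma \ref{lem:inv} and (\ref{eq:Rk}) give
\[
\Var\Delta_k\le(1+o(1))\frac{j_kA^2\sigma^2}{m_k}+Ce_k^2=\frac{j_kA^2\sigma^2+o(1)}{m_k},
\]
where we used $m_ke_k^2\le2n^{-\iota}$. The levels are independent and $\sum_kj_k=2K+1$. The total variance is therefore at most $\{(2K+1)^2A^2\sigma^2+o(1)\}/n$. Projection does not increase the error, and $A=p(c)+o(1)$. This proves the first bound.

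We turn to the quantile. The first step of Section \ref{sec:q} costs $O(n/\log n)$. Each of its runs has root mean squared error at most $Cn^{-1/2}\log^2n$. Since $F'\ge1/L$, Lemma \ref{lem:aux} shows that $|\tilde c-q|\le Cn^{-1/2}\log^2n$ w.o.p. For some $c^*$ between $\tilde c$ and $q$,
\[
\tilde c+\frac{\theta-\hat F}{A}-q=(\tilde c-q)\Bigl(1-\frac{p(c^*)}{A}\Bigr)-\frac{\hat F-F(\tilde c)}{A}.
\]
The root $r_c(z)$ is Lipschitz in $c$, so $p$ is H\"older continuous by (\ref{eq:F}). By Lemma \ref{lem:pilot}, w.o.p.\ both $p(c^*)/A$ and $p(\tilde c)/A$ differ from $1$ by at most a negative power of $n$. The first term on the right is then $o(n^{-1/2})$. To the second we apply the bound already proved, conditionally on $\tilde c$. As $|\hat q_n-q|\le2$, the exceptional events contribute $o(1/n)$.
\end{proof}

\subsection{Proofs for results in Section \ref{sec:low}}

Corollary \ref{cor} follows at once from the two theorems, so only Theorem \ref{thm:low} needs a proof. Dividing the responses by $\sigma$ rescales the constants of the class and lets us take $\sigma=1$. We may assume that exactly $n$ responses are drawn and that the estimator is bounded. Write $v=b(u-\theta)$. Constants may now also depend on the fixed numbers $b$, $\eta$ and $\iota$.

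\medskip\noindent\emph{Step 1: The prior.} Put $t_n=n^{-1/2}\log n$ and
\[
\delta_0=n^{-\alpha/s-\iota},\qquad \beta_j=\delta_j^s/\log^2n,\qquad \delta_{j+1}=\beta_jn^{-\iota}.
\]
Since $\alpha s^k<1/2$, we can choose a new $\iota>0$ so small that $\delta_k^s\ge n^{-1/2+\iota}$.

Fix $\eta\in(0,1/2)$. Let $\phi$ be a smooth function with values in $[0,1]$, supported in $(0,1)^{d-1}$ and equal to $1$ on $[\eta,1-\eta]^{d-1}$. For a cube $Q$, let $\phi_Q$ be its translated and rescaled copy on $Q$, and call the image of $[\eta,1-\eta]^{d-1}$ the core of $Q$.

The \emph{cells} of level $0$ are disjoint cubes of side $\delta_0$ that fill $[0,1]^{d-1}$ up to a fraction $o(1)$. For $1\le j\le k$, the cells of level $j$ are disjoint cubes of side $\delta_j$ that fill the cores of level $j-1$ in the same way. The number of cells is at most a power of $n$.

Let $t$ have the density $g(t)=t_n^{-1}\cos^2\{\pi t/(2t_n)\}$ on $[-t_n,t_n]$. Independently, let $\gamma_Q\sim N(0,\beta_j^2)$ for each cell $Q$ of level $j<k$. Set $\gamma_Q=0$ at level $k$. Define
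\[
w_Q=2t+\gamma_Q,\qquad \rho_Q=t-\sum_{Q'\supsetneq Q}w_{Q'} .
\]
Take a smooth $\psi$ with values in $[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Put $B_Q(x)=\phi_Q(z)$ at level $0$, and $B_Q(x)=\phi_Q(z)\psi\{(v-\rho_Q)/\delta_j\}$ at level $j\ge1$. The random regression function is
\begin{equation}\label{eq:prior}
f(x)=v-t+\sum_Qw_QB_Q(x).
\end{equation}

W.o.p., $|\gamma_Q|\le\beta_j\log n$ for all cells, and hence $|w_Q|\le2\delta_j^s/\log n$. Cells of one level are disjoint, so then $\|f-f_0\|_s=O(1/\log n)$.

Let $\rho(z)=t-\sum_Qw_Q\phi_Q(z)$. If $z$ lies in a cell $Q$ of level $j$, then $\phi_{Q'}(z)=1$ for all $Q'\supsetneq Q$, so $|\rho(z)-\rho_Q|=o(\delta_j)$. Thus $f(x)=v-\rho(z)$ whenever $|v-\rho(z)|\le\delta_k/4$, and
\[
F(c)=\theta+b^{-1}\Bigl\{c+\int\rho(z)\,dz\Bigr\}\qquad\mbox{for }|c|\le\delta_k/4 .
\]
Moreover,
\[
-\int\rho(z)\,dz=\Gamma t+Z,\qquad \Gamma=2\sum_Q\int\phi_Q-1,\qquad Z=\sum_Q\gamma_Q\int\phi_Q .
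\]
Here $Z$ is centered normal, with variance at most $\sum_{j<k}\beta_j^2\delta_j^{d-1}\le k\delta_0^{2s+d-1}=o(1/n)$. So $|\Gamma t+Z|\le\delta_k/4$ w.o.p. We conclude that w.o.p.
\begin{equation}\label{eq:target}
f\in\mathscr F,\qquad q=\Gamma t+Z,\qquad F(0)=\theta-q/b,\qquad p(0)=1/b .
\end{equation}
The construction also gives
\begin{equation}\label{eq:Gamma}
\liminf_{n\to\infty}\Gamma\ge2(k+1)(1-2\eta)^{(k+1)(d-1)}-1 .
\end{equation}

From now on, expectations are over the prior and the data. In Steps 2 to 5, every moment of each variable that we bound is at most a power of $n$. By the Cauchy--Schwarz inequality, the complements of events that hold w.o.p.\ therefore contribute $o(1)$, even after summation over cells and times. We use this without further comment.

\medskip\noindent\emph{Step 2: Scores.} Let $\mathcal D_i$ consist of the auxiliary randomization and the first $i$ responses, so that $x_{i+1}$ is a function of $\mathcal D_i$. Put $\xi_i=Y_i-f(x_i)$. For a cell $Q$ of level $j<k$, write $\partial_Q$ for the derivative in $\gamma_Q$, with $t$, the other $\gamma$'s and the data held fixed. Define $\partial_t$ likewise.

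Moving the center $\rho_Q$ of a term of level $j$ in (\ref{eq:prior}) changes that term at rate at most $C|w_Q|/\delta_j$. Hence, w.o.p.\ and uniformly in $x$,
\begin{equation}\label{eq:der}
\partial_Qf=B_Q+O(\delta_0^{s-1}),\qquad \partial_tf=-1+2\sum_QB_Q+O(\delta_0^{s-1}).
\end{equation}
Also, $\partial_Qf(x)=0$ for $z\notin Q$, and $\partial_QB_Q=0$.

The logarithm of the joint density of $(t,\gamma,\mathcal D_i)$ has derivative in $\gamma_Q$ equal to
\[
U_Q(i)=-\frac{\gamma_Q}{\beta_j^2}+\sum_{l\le i}\xi_l\,\partial_Qf(x_l).
\]
If $G=G(t,\gamma,\mathcal D_i)$ is smooth in $\gamma_Q$, and $G$ and $\partial_QG$ grow at most polynomially, integration by parts gives
\begin{equation}\label{eq:ibp}
\E\{G\,U_Q(i)\}=-\E\,\partial_QG .
\end{equation}

Next we choose a threshold $M_j$ for each level $j<k$. Let $n_Q$ be the number of design points with $z_i\in Q$. Consider the candidates $M=2^l\lceil\beta_j^{-2}\rceil$, for integers $0\le l\le\iota\log_2n$. The sum of $M\mathbf 1\{n_Q\ge M\}$ over the candidates is at most $2n_Q$, and the $n_Q$ of one level sum to at most $n$. Some candidate $M_j$ therefore satisfies
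\begin{equation}\label{eq:M}
M_j\sum_{Q\text{ of level }j}P(n_Q\ge M_j)\le\frac{2n}{\iota\log_2n}=o(n).
\end{equation}
These thresholds increase with $j$. Let $\tau_Q$ be the time of the $M_j$th design point in $Q$. Put $\tau_Q=\infty$ if there is none, or if $Q$ has level $k$.

Let $U^\circ_Q(i)$ be $U_Q(i)$ with $\partial_Qf$ replaced by $B_Q$. Given $(t,\gamma)$, the sums in $U_Q$ and in $U_Q-U_Q^\circ$ are martingales with conditionally normal increments. At most $M_j$ increments are nonzero up to time $\tau_Q$. The exponential maximal inequality and (\ref{eq:der}) show that w.o.p., for all cells of level $j<k$ and all $i\le\min(\tau_Q,n)$,
\begin{equation}\label{eq:U}
|U_Q(i)|\le C\sqrt{M_j}\log n,\qquad |U_Q(i)-U_Q^\circ(i)|\le C\delta_0^{s-1}\sqrt{M_j}\log n .
\end{equation}

\medskip\noindent\emph{Step 3: A modified van Trees identity.} Let
\[
S=\frac{g'(t)}{g(t)}+\sum_{i\le n}\xi_i\,\partial_tf(x_i)-2\sum_Q\mathbf 1\{\tau_Q\le n\}\,U_Q(n).
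\]
The first two terms are the score for $t$. Integration by parts in $t$ shows that their product with $\hat q-\Gamma t$ has mean $\Gamma$. The variable $(\hat q-\Gamma t)\mathbf 1\{\tau_Q\le n\}$ depends only on $t$ and the data, so by (\ref{eq:ibp}) the remaining terms contribute zero. Thus
\begin{equation}\label{eq:vt}
\Gamma=\E\{(\hat q-\Gamma t)S\},\qquad\mbox{and so}\qquad \E(\hat q-\Gamma t)^2\ge\Gamma^2/\E S^2 .
\end{equation}
Splitting each $U_Q(n)$ at time $\tau_Q$ yields
\begin{equation}\label{eq:S}
S=\frac{g'(t)}{g(t)}+\sum_{i\le n}\xi_iV_i-2\sum_{j<k}W_j,
\end{equation}
where
\[
V_i=\partial_tf(x_i)-2\sum_{Q:\,\tau_Q<i}\partial_Qf(x_i),\qquad
W_j=\sum_{Q\text{ of level }j}\mathbf 1\{\tau_Q\le n\}\,U_Q(\tau_Q).
\]
The first term of (\ref{eq:S}) has second moment $\pi^2/t_n^2=o(n)$. We bound the other two in turn.

\medskip\noindent\emph{Step 4: The main term.} Call time $i$ \emph{lucky} if $z_i$ lies in a cell $Q$ of some level $j<k$ with
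\[
\tau_Q\ge i\qquad\mbox{and}\qquad|v_i-\rho_Q+w_Q|\le\delta_{j+1}.
\]
Fix $Q$, and condition on $\mathcal D_{i-1}$, on $t$ and on all $\gamma$'s other than $\gamma_Q$. This determines $x_i$ and the event $\{\tau_Q\ge i\}$. The second requirement then confines $\gamma_Q$ to a fixed interval of length $2\delta_{j+1}$.

The conditional density of $\gamma_Q$ is bounded by the integral of the absolute value of its derivative. That integral is the conditional mean of $|U_Q(i-1)|$. Summing over cells and using (\ref{eq:U}), we obtain
\begin{align*}
P(i\mbox{ is lucky})&\le\sum_{j<k}2\delta_{j+1}\sum_{Q\text{ of level }j}\E\bigl[\mathbf 1\{z_i\in Q,\ \tau_Q\ge i\}\,|U_Q(i-1)|\bigr]\\
&\le C\sum_{j<k}\delta_{j+1}\sqrt{M_j}\log n+o(1)=o(1),
\end{align*}
uniformly in $i$, because $\delta_{j+1}\sqrt{M_j}\le Cn^{-\iota/2}$.

By (\ref{eq:der}), w.o.p.
\[
V_i=-1+2\sum_{Q:\,\tau_Q\ge i}B_Q(x_i)+o(1).
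\]
The cells containing $z_i$ form a decreasing chain. The thresholds increase with the level, so those cells with $\tau_Q\ge i$ form a final segment of the chain. A child $Q'$ of $Q$ has $\rho_{Q'}=\rho_Q-w_Q$. Hence, if $i$ is not lucky, only the first cell of that segment can have $B_Q(x_i)\ne0$, and $|V_i|\le1+o(1)$. If $i$ is lucky, we still have $|V_i|\le2k+3$.

Each $V_i$ is a function of $(t,\gamma,\mathcal D_{i-1})$, given which $\xi_i$ is standard normal. Therefore
\begin{equation}\label{eq:main}
\E\Bigl(\sum_{i\le n}\xi_iV_i\Bigr)^2=\sum_{i\le n}\E V_i^2\le(1+o(1))n .
\end{equation}

\medskip\noindent\emph{Step 5: The remainder.} Let $Q\ne Q'$ be cells of level $j<k$. They are disjoint, so $\tau_Q$ and $\tau_{Q'}$ cannot take the same finite value. The variable
\[
G=\mathbf 1\{\tau_Q<\tau_{Q'}=i\}\,U_Q(\tau_Q)
\]
is a function of $(t,\gamma,\mathcal D_i)$. It involves $f$ only at points with $z\in Q$, and so does not depend on $\gamma_{Q'}$. By (\ref{eq:ibp}), $\E\{G\,U_{Q'}(i)\}=0$. All cross terms in $\E W_j^2$ thus vanish.

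For the diagonal terms, apply (\ref{eq:ibp}) with $G=\mathbf 1\{\tau_Q=i\}U_Q^\circ(i)$. Since $\partial_Q\xi_l=-\partial_Qf(x_l)$ and $\partial_QB_Q=0$,
\[
\E\bigl[\mathbf 1\{\tau_Q=i\}U_Q^\circ(i)U_Q(i)\bigr]
=\E\Bigl[\mathbf 1\{\tau_Q=i\}\Bigl\{\beta_j^{-2}+\sum_{l\le i}B_Q(x_l)\,\partial_Qf(x_l)\Bigr\}\Bigr].
\]
W.o.p., on $\{\tau_Q=i\}$ the last bracket is at most $3M_j$ in absolute value. By (\ref{eq:U}), also $|U_Q(i)\{U_Q(i)-U_Q^\circ(i)\}|\le M_j$ there. Summing over $i$ and $Q$, and using (\ref{eq:M}), gives
\begin{equation}\label{eq:rem}
\E W_j^2\le4M_j\sum_{Q\text{ of level }j}P(\tau_Q\le n)+o(1)=o(n).
\end{equation}

\medskip\noindent\emph{Step 6: Conclusion.} By (\ref{eq:S}), (\ref{eq:main}), (\ref{eq:rem}) and Minkowski's inequality, $\E S^2\le(1+o(1))n$, uniformly over designs. Then (\ref{eq:vt}) gives $n\,\E(\hat q-\Gamma t)^2\ge\Gamma^2-o(1)$.

By (\ref{eq:target}), the bound $\E Z^2=o(1/n)$ and the boundedness of $\hat q$,
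\[
\{\E(\hat q-\Gamma t)^2\}^{1/2}\le\sup_{f\in\mathscr F}\{\E_f(\hat q-q)^2\}^{1/2}+o(n^{-1/2}).
\]
Letting $n\to\infty$ and then $\eta\to0$ in (\ref{eq:Gamma}) proves the bound for $q$. For an estimator $\hat F$ of $F(0)$, apply the same argument to $\hat q=b(\theta-\hat F)$. By (\ref{eq:target}), w.o.p.\ its squared error equals $\{\hat F-F(0)\}^2/p(0)^2$. \hfill$\Box$

\subsection{An auxiliary lemma}

\begin{lem}\label{lem:aux}
\textup{(i)} Let $\lceil\log^2n\rceil$ independent estimates of a number each have root mean squared error at most $\zeta$. Then their median has error at most $2\zeta$ with probability at least $1-\exp(-\log^2n/8)$.

\textup{(ii)} Let a function have derivative at least $\lambda_0>0$ on an interval of length at most $2$, on which it takes the value $c$. Perform $\lceil\log_2n\rceil$ bisection steps, using function values with errors at most $\zeta$. Then the midpoint of the final interval is within $\zeta/\lambda_0+1/n$ of the root.

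\textup{(iii)} A reading or a search of precision $\delta$ has error at most $\delta$ w.o.p.
\end{lem}

\begin{proof}
By Chebyshev's inequality, each estimate in (i) has error above $2\zeta$ with probability at most $1/4$. Hoeffding's inequality then bounds the chance that at least half of them do.

In (ii), the function is at most $c+\zeta$ at the left end of the current interval and at least $c-\zeta$ at the right end, at every step. The left end therefore exceeds the root by at most $\zeta/\lambda_0$, and the right end falls short of it by at most the same amount. The final interval has length at most $2/n$.

By (i), a reading has error at most $2\sigma\delta/\sqrt{\log n}$ w.o.p. A union bound over the steps of a search, together with (ii) and $\delta\ge n^{-1/2}$, gives (iii).
\end{proof}

\end{document}
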